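# Nonlinear Stochastic Responses of Period-$p$ Orbits in One-Dimensional Noisy Maps, through the Period-Doubling Point

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive the two-time correlation function of a period-$p$ orbit of a one-dimensional map with weak additive white noise, without linearizing the map. A recurrence scheme is compared with the path integral of a cubic Langevin equation. The resulting formula has a proved relative error bound for all times and lags, uniformly up to and across the period-doubling point. The noise need not be Gaussian, and both terms of the error bound are of optimal order. For the logistic map, the constants are the same for every period $2^n$ of the cascade.

PACS number(s): 05.40.-a, 05.45.-a, 02.50.Ga

## 1. Introduction

The response of periodic orbits to weak noise is a classical subject [1]-[3]. Wang *et al.* [3] linearized a map about a period-$p$ orbit with multiplier $M$. For noise of variance $D$, they found that the responses after $k$ and $k+\ell$ periods have covariance

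$$\mathcal C_{\rm lin}(k,\ell)=M^\ell\,\frac{1-M^{2k}}{1-M^2}\,VD,\tag{1}$$

where $V$ is the noise amplification in one period. No error estimate was given. At period doubling, $M=-1$, the predicted stationary variance and correlation time diverge. Higher-order weak-noise expansions [2], [4] are also singular there.

Later work has addressed the critical region. Demaeyer and Gaspard [5] used a formal continuous-time limit near bifurcations to compute escape rates. The closest work is by Noble *et al.* [6]. From an exponential ansatz with Gaussian noise, they obtained the quartic stationary distribution at period doubling and identified its coefficient with the Schwarzian derivative. Their result is static and has no error bound. A crossover at the first flip of noisy gradient descent is studied in [7].

Among rigorous results, Díaz-Espinosa and de la Llave [8] proved central limit theorems for noisy maps in the regime of Gaussian response. For gradient descent at a flat minimum, Zhang, Mao and Mukherjee [9] proved convergence to a non-Gaussian stationary law, without a rate. The rate in [10] is conditional on conjectures. To our knowledge, the two-time correlation function at period doubling has not been controlled before.

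We use two observations. The leading asymmetric effects of the noise cancel over two periods when $M$ is near $-1$. Also, the correlation function is a sum of terms of one sign, so relative errors can be propagated. These lead to

$$\mathcal C(k,\ell)=({\rm sgn}\,M)^\ell\sqrt{\frac{VD}{B}}\;\Phi_\theta\Big(\frac{\epsilon k}{\chi},\frac{\epsilon\ell}{\chi}\Big)\,e^{O(\epsilon+\epsilon^2\ell)},\tag{2}$$

$$\epsilon=\sqrt{BVD},\qquad \theta=\frac{1-M^2}{2\epsilon},\qquad \chi=\int_0^1|M|^{2t}dt .$$

Here $-6B$ is the Schwarzian derivative of the return map, and $\Phi_\theta(\tau,\tau')=\langle\zeta_\tau\zeta_{\tau+\tau'}\rangle$ for the process

$$d\zeta=-(\theta\zeta+\zeta^3)\,d\tau+dW,\qquad\zeta_0=0,\tag{3}$$

with $W$ a Wiener process. Dropping $\zeta^3$ gives back Eq.(1).

The assumptions and the recurrence scheme are given in section 2, and the path integral is estimated in section 3. Section 4 combines them to prove Eq.(2). Section 5 treats the logistic and Ikeda maps, and section 6 discusses optimality and limitations.

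## 2. Recurrence scheme

Consider $x_{n+1}=f(x_n)+\eta_n$, where the $\eta_n$ are independent and identically distributed, with mean zero and variance $D>0$. Let $\bar x_0$ be any element of a period-$p$ orbit $\{\bar x_j\}$. We start at $x_0=\bar x_0$ and put

$$\xi_k=x_{kp}-\bar x_0,\qquad \mathcal C(k,\ell)={\rm Cov}(\xi_k,\xi_{k+\ell}).$$

With $\Lambda_j=(f^j)'(\bar x_0)$ and $\mathcal Sf=f'''/f'-\frac32(f''/f')^2$, define

$$M=\Lambda_p,\qquad V=\sum_{j=1}^p\frac{M^2}{\Lambda_j^2},\qquad B=-\frac16\sum_{j=0}^{p-1}\Lambda_j^2\,\mathcal Sf(\bar x_j).\tag{4}$$

We suppose $B>0$, which at $M=-1$ means that the bifurcation is supercritical. With $L=B^{-1/2}$, the nonlinear part of the $j$-th step is

$$n_j(z)=\frac{f(\bar x_j+L\Lambda_jz)-\bar x_{j+1}}{L\Lambda_{j+1}}-z.\tag{5}$$

We assume, for some $K\ge2$:

- **(A1)** $\langle e^{t\eta}\rangle\le e^{KDt^2/2}$ for all real $t$. This includes uniform and Gaussian noise.
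- **(A2)** $\sum_{j=0}^{p-1}\|n_j\|_{C^5[-1/K,1/K]}\le K$.
- **(A3)** $-1-K\epsilon\le M\le1-1/K$ and $|M|\ge1/K$.

The positive constants $c,C$, and those in $O(\cdot)$, depend only on $K$. We write $a\asymp b$ for $cb\le a\le Cb$. A small number $\delta=\delta(K)$ will be fixed in section 4. Until then no constant depends on $\delta$, provided $\epsilon$ is small enough in terms of $\delta$ and $K$. Set

$$\varsigma={\rm sgn}\,M,\qquad\gamma=-\ln|M|,\qquad\rho=|\gamma|+\epsilon,\qquad R(y)=\sqrt{\rho+y^2}.$$

By (A3), $\gamma\ge-K\epsilon$, $\epsilon\le\rho\le C$ and $1+M=O(\rho)$. Also $\chi\asymp1$ and $\chi=1+O(\rho)$.

Within one period, the substitution $x_j=\bar x_j+L\Lambda_jz_j$ gives

$$z_j=z_0+S_j+\sum_{i<j}n_i(z_i),\qquad S_j=\sum_{i=1}^j\frac{\eta_{i-1}}{L\Lambda_i}.\tag{6}$$

Let $\|S\|=\max_{j\le p}|S_j|$. Apply the discrete Gronwall inequality and (A2) to Eq.(6) and its derivatives. It follows that $z_p$ is a $C^5$ function of $(z_0,S)$ on $|z_0|+\|S\|\le c$, with bounds independent of $p$. Doob's maximal inequality and (A1) give ${\rm Prob}(\|S\|>a)\le2e^{-ca^2/\epsilon^2}$.

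Unbounded noise can throw a trajectory out of the basin, and even to infinity. **We therefore condition the noise in each period on $\|S\|\le\delta^4$.** For uniform noise, fixed $p$ and small $\epsilon$, this excludes nothing. In general it excludes an event of probability at most $2e^{-c\delta^8/\epsilon^2}$ per period. The periods remain independent, and $\langle S\rangle$ and $\langle S_p^2\rangle$ change by $O(\epsilon^4)$. If $\tilde S$ is an independent copy of $S$ and $N=\|S\|+\|\tilde S\|$, then

$$\langle N^ie^{CN/\sqrt\epsilon}\rangle=O(\epsilon^i),\qquad i\le6.\tag{7}$$

Next we pass to the usual normal form [11]. Write $\xi_k=LH(y_k)$, where

$$H(y)=y+hy^2+h^2y^3+h_4y^4,\qquad h=\frac{L\,(f^p)''(\bar x_0)}{2(M^2-M)}.$$

This $h$ removes the quadratic term of the return map, and $h_4$ is chosen to remove the quartic term. The divisors $M^2-M$ and $M^4-M$ are bounded away from zero. Since $\mathcal SH(0)=0$, the Schwarzian derivative at the origin remains $-6BL^2=-6$. The recurrence becomes $y_{k+1}=G(y_k,S)$, with $G$ bounded in $C^5$ and

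$$\begin{aligned}G(y,0)&=My(1-y^2)+O(y^5),\\ G(y,S)&=My+A+yA_1+A_2+O\big((|y|+\|S\|)^3\big).\end{aligned}\tag{8}$$

Here $A=MS_p$, so $\langle A^2\rangle=\epsilon^2+O(\epsilon^4)$. The term $A_1$ is linear in $S$, and $A_2$ is quadratic. Both expansions may be differentiated in $y$.

For small $\delta$, the interval $I=[-\delta,\delta]$ is invariant, and $\partial_yG$ has sign $\varsigma$ on it. The mean of $G(y,S)-G(y,0)$ is $O(\epsilon^2)$, so Young's inequality gives

$$\langle G(y,S)^6\rangle\le y^6(1+C\epsilon-cy^2)+C(\epsilon^2y^4+\epsilon^6)\le(1-\epsilon)y^6+C\epsilon^4 .$$

Therefore, for every $k$,

$$\langle y_k^6\rangle\le C\epsilon^3.\tag{9}$$

For $\kappa=0,1$ we introduce the positive operators

$$P_\kappa w(y)=\big\langle|\partial_yG(y,S)|^\kappa\,w(G(y,S))\big\rangle,\qquad(P_0w)'=\varsigma P_1w'.\tag{10}$$

To expand $P_\kappa^2$, write the two-period map as $g(y)+\Delta(y)$, where $g$ is its noise-free part, and put $m_i(y)=\langle\Delta^i\rangle$. The quantities $\Delta,\Delta',\Delta''$ are $O(N)$, and $\langle\Delta'\rangle=O(\epsilon^2)$. Hence $m_1',m_2''=O(\epsilon^2)$, $m_3'=O(\epsilon^3)$ and $m_4'=O(\epsilon^4)$. With a tilde marking the second period, Eq.(8) gives

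$$\Delta(0)=M(A+A_2)+\tilde A+A\tilde A_1+\tilde A_2+O(N^3),\qquad\Delta'(0)=M(A_1+\tilde A_1)+O(N^2).$$

Consequently,

$$\begin{aligned}m_1(0)&=(1+M)\langle A_2\rangle+O(\epsilon^3),&m_2(0)&=(1+M^2)\epsilon^2+O(\epsilon^3),\\ m_2'(0)&=2M(1+M)\langle AA_1\rangle+O(\epsilon^3),&m_3(0)&=(1+M^3)\langle A^3\rangle+O(\epsilon^4).\end{aligned}$$

Each leading term that breaks the symmetry $y\to-y$ contains the factor $1+M=O(\rho)$. Thus on $I$,

$$m_1,\ m_2'=O(\epsilon^2R),\qquad m_2=2\epsilon^2+O(\epsilon^2R^2),\qquad m_3=O(\epsilon^3R).\tag{11}$$

Let $\phi_t$ be the flow of $v(y)=-\gamma y-y^3/\chi$. Since $\phi_1(y)=|M|y/\sqrt{1+2y^2}$, we have $g=\phi_2+O(y^5)$ and $g'=\phi_2'+O(y^4)$. In particular, $g(y)^2\le y^2-cy^4+C\epsilon^2$ on $I$.

Let $\Omega$ be positive and even, with $|\Omega'|\le C\Omega/R$. We say that $w$ has *size* $\Omega$ if

$$|w^{(j)}|\le C\Omega R^{-j}\qquad\text{for }|y|\le1,\quad1-\kappa\le j\le4.$$

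Both $\Omega$ and $R$ change by bounded factors between $y$ and $g(y)$. They change by at most a factor $e^{CN/\sqrt\epsilon}$ between $g$ and $g+\Delta$. Taylor's formula and Eq.(7) give

$$P_\kappa^2w=\sum_{i=0}^3\Big[(g')^\kappa m_i+\frac{\kappa\,m_{i+1}'}{i+1}\Big]\frac{w^{(i)}(g)}{i!}+O(\epsilon^4R^{-4}\Omega).$$

Inserting Eq.(11) and using $R^2\ge\epsilon$, we obtain on $I$

$$P_\kappa^2w=(\phi_2')^\kappa\,(w+\epsilon^2w'')\circ\phi_2+O\big((\epsilon^2+y^4)\Omega\big).\tag{12}$$

The same expansion, stopped at second order, gives

$$\begin{aligned}P_1w&=\phi_1'\,w(\varsigma\phi_1)+O\big((\epsilon+y^4)\Omega\big),\\ P_1(y^2w)&=O\big((\epsilon+y^2)\Omega\big),\\ P_1^2(y^2w)&=g(y)^2P_1^2w+O(\epsilon^2\Omega).\end{aligned}\tag{13}$$

The last line uses $\langle(g'+\Delta')\,\Delta\,w(g+\Delta)\rangle=O(\epsilon^2\Omega/R)$ and $|g|\le CR$.

## 3. Path integral approach

Let $dZ=v(Z)dt+s\,dW$ with $s^2=\epsilon^2/\chi$. Unless a starting point is shown, $Z_0=0$, and then $Z_t$ has the law of the process $\sqrt\epsilon\,\zeta_{\epsilon t/\chi}$. The Feynman-Kac path integral

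$$T^\kappa_tw(y)=\Big\langle w(Z_t)\exp\Big(\kappa\int_0^tv'(Z_{t'})dt'\Big)\Big\rangle_{Z_0=y}\tag{14}$$

has generator $\mathcal L_\kappa=\frac12s^2\partial^2+v\partial+\kappa v'$, and $(T^0_tw)'=T_t^1w'$. This intertwining is a known tool for spectral gaps [12].

We use smooth data whose derivatives grow at most polynomially. Since $v'$ is bounded above, the solutions have the same property on bounded time intervals, and the maximum principle applies to them.

Put $u_t=T_t^11$, which is positive and even, and $\tilde u_t=T_t^1y$, which is odd. On $y>0$ we have $(\partial_t-\mathcal L_2)u'=v''u\le0$, with zero initial and boundary values. Hence $yu_t'\le0$.

Moreover, $\mathcal L_0y^2=s^2+2yv\le C\epsilon^2-\epsilon y^2$. Together with $yu_t'\le0$, this shows that $[e^{-\epsilon t}y^2+C\epsilon(1-e^{-\epsilon t})]u_t$ is a supersolution for $\mathcal L_1$. Therefore

$$\langle Z_t^2\rangle\le C\epsilon,\qquad T_t^1y^2\le(y^2+C\epsilon)u_t,\qquad|\tilde u_t|\le C(|y|+\sqrt\epsilon)\,u_t,\tag{15}$$

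where the last bound follows by Cauchy-Schwarz.

The main estimate of this section is the following. *Let $\alpha\in\{0,1\}$, $n\le5$ and $w_t=T_t^1w_0$. If $|w_0^{(j)}|\le R^{\alpha-j}$ for $0\le j\le n$, then*

$$|w_t^{(j)}|\le CR^{\alpha-j}u_t\qquad(t\ge0,\ y\in\mathbb R,\ 0\le j\le n).\tag{16}$$

For $j=0$ this follows from positivity, Cauchy-Schwarz and Eq.(15). For $j\ge1$, and in this proof only, we measure $y$ in units of $\sqrt\rho$ and $t$ in units of $1/\rho$. Then $R^2=1+y^2$, $\gamma$ becomes $\hat\gamma=\gamma/\rho\in[-1,1]$, and $s$ becomes $\nu=s/\rho\le C$. Differentiating the equation for $w$ gives

$$(\partial_t-\mathcal L_{j+1})w^{(j)}=\binom{j+1}2v''w^{(j-1)}+\binom{j+1}3v'''w^{(j-2)}.\tag{17}$$

If Eq.(16) holds for the lower derivatives, the right side is at most $CR^{2+\alpha-j}u$ in modulus. On the other hand, for integers $0\le q\le j$,

$$\begin{aligned}\frac{(\partial_t-\mathcal L_{j+1})(R^{-q}u)}{R^{-q}u}&=-jv'+\frac{qy}{R^2}\Big(v+\nu^2\frac{u'}u\Big)-\frac{\nu^2}2R^q(R^{-q})''\\ &\ge\frac{2y^2}\chi+\hat\gamma\Big(j-\frac{qy^2}{R^2}\Big)-Cq\nu^2\Big(1+\frac{|u'|}u\Big).\end{aligned}\tag{18}$$

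Wherever this is at least $cR^2$ with $q=j-\alpha$, a large multiple of $R^{\alpha-j}u$ is a barrier for $\pm w^{(j)}$. There are two cases.

*Case $\nu\le\nu_0$.* For small $\nu_0$, (A3) forces $\hat\gamma\ge1/2$. First take $w=u$, $j=1$ and $q=0$. The last term of Eq.(18) is absent, and the maximum principle gives $|u'|\le Cu$, with $C$ independent of $\nu_0$. Now fix $\nu_0$ so small that Eq.(18) is at least $cR^2$ everywhere, for all $q\le j$. Induction on $j$ proves Eq.(16).

*Case $\nu>\nu_0$.* We first bound $w^{(j)}/u$ on any fixed interval $|y|\le y_0$. For $t\le2$, differentiate $w_t(y)=\langle w_0(Z_t)\partial_yZ_t\rangle$. The derivatives of the stochastic flow have bounded moments, and $u_t\ge c$ by Jensen's inequality. For $t\ge2$, we use the interior derivative estimates and the Harnack inequality for uniformly parabolic equations [13]:

$$|w_t^{(j)}(y)|\le C\sup_{t-1\le t'\le t,\ |y'|\le y_0+1}|w_{t'}(y')|\le Cu_{t-1}(0)\le Cu_t(y).$$

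The middle step uses the case $j=0$, the bound $v'\le1$, and the fact that $u_{t-1}$ is largest at the origin.

For large $|y|$, Eq.(18) with $q=0$ is at least $cR^2$. The maximum principle outside a large interval then gives $|u'|\le Cu$ on the whole line. With this constant fixed, we enlarge $y_0$ so that Eq.(18) is at least $cR^2$ on $|y|\ge y_0$ for all $q\le j$. Induction on $j$ completes the proof of Eq.(16).

We return to the original units. Let $E$ be the spectral gap of $-\mathcal L_0$ in $L^2(\pi)$, where $\pi$ is the stationary law. By scaling, $E=\epsilon\,\mathcal E(\theta)/\chi$, where $\mathcal E(\theta)$ is the gap of Eq.(3). We claim that

$$u_t(y)\ge u_t(0)e^{-C|y|/\sqrt\epsilon},\qquad e^{-Et}\le u_t(0)\le Ce^{-Et},\qquad E\ge c\epsilon.\tag{19}$$

The first bound follows from Eq.(16). For the second, put $U_t=T_t^0y=\int_0^yu_t$. The first excited eigenfunction $\varphi$ is odd with a single zero, so we may take $y\varphi\ge0$. Then

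$$e^{-Et}\pi(y\varphi)=\pi(U_t\varphi)\le u_t(0)\,\pi(y\varphi).$$

Conversely,

$$e^{-2Et}\pi(y^2)\ge\pi(U_t^2)\ge u_t(0)^2\,\pi\big(y^2e^{-2C|y|/\sqrt\epsilon}\big).$$

For the probability measure $\mu\propto y^2\pi$, the identity $\pi(\mathcal L_0y^4)=0$ reads $\mu(y^4)/\chi+\gamma\mu(y^2)=3s^2/2$. Hence $\mu(y^2)\le C\epsilon$, and Jensen's inequality gives $u_t(0)\le Ce^{-Et}$.

For the third bound, $u_t\le e^{-\gamma t}$ implies $\mathcal E(\theta)\ge\theta$. The function $\mathcal E$ is also positive and continuous, being the gap of a Schrödinger operator with a confining sextic potential. Since $\theta\ge-C$, we get $\mathcal E\ge c$.

Finally we need a short-time expansion. Suppose $w_t=T_t^\kappa w_0$ has size $\Omega$ for $0\le t\le2$, and let $n=1$ or $2$. Then

$$\frac d{dt}\Big[(\phi_{n-t}')^\kappa\,w_t\circ\phi_{n-t}\Big]=\frac{s^2}2\,(\phi_{n-t}')^\kappa\,w_t''\circ\phi_{n-t}.$$

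The time derivative of $(\phi_{n-t}')^\kappa\,w_t''\circ\phi_{n-t}$ is

$$(\phi_{n-t}')^\kappa\Big[\tfrac12s^2w^{(4)}+2v'w''+(1+2\kappa)v''w'+\kappa v'''w\Big]\circ\phi_{n-t}=O(\Omega),$$

because $|v'|\le CR^2$ and $|v''|\le CR$. Integrating, and using $s^2=\epsilon^2(1+O(\rho))$, we find for $|y|\le1$

$$\begin{aligned}w_1&=(\phi_1')^\kappa\,w_0\circ\phi_1+O(\epsilon\Omega),\\ w_2&=(\phi_2')^\kappa\,(w_0+\epsilon^2w_0'')\circ\phi_2+O(\epsilon^2\Omega).\end{aligned}\tag{20}$$

The second line matches Eq.(12) from the recurrence scheme. Thus on $I$,

$$P_\kappa^2w_0-w_2=O\big((\epsilon^2+y^4)\Omega\big).\tag{21}$$

## 4. Correlation function

We first propagate Eq.(21) in relative form. Put $w_t=u_t+2h\tilde u_t$. By Eq.(15), $u_t/2\le w_t\le2u_t$ on $I$ for small $\delta$. By Eq.(16), $w_t$ has size $u_t$, and $|\partial_tu_t|\le Cu_t$ for $|y|\le1$. Hence

$$P_1^2w_t=\big(1+O(\epsilon^2+y^4)\big)w_{t+2}.$$

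The $y^4$ error can be absorbed by the cubic restoring force. If $\beta\ge1$ and $\beta\delta^2\le1/2$, Eq.(13) and the bound on $g(y)^2$ give

$$\begin{aligned}P_1^2[(1+\beta y^2)w_t]&\le\big[1+\beta y^2-(c\beta-C)y^4+C\beta\epsilon^2\big]w_{t+2},\\ P_1^2[(1-\beta y^2)w_t]&\ge\big[1-\beta y^2+(c\beta-C)y^4-C\beta\epsilon^2\big]w_{t+2}.\end{aligned}$$

Choose $\beta\ge C/c$, and so large that $H'$ lies between $(1-\beta y^2)w_0$ and $(1+\beta y^2)w_0$. Since $P_1$ is positive, these inequalities can be iterated, at the cost of a factor $e^{O(\epsilon^2)}$ each time. For an odd number of periods, we apply in addition the first two lines of Eq.(13) and the first line of Eq.(20). This adds a relative error $O(\epsilon+y^2)$. We now fix $\delta$ so small that this error is below $1/2$. For all integers $i\ge0$ and $y\in I$ we have obtained

$$P_1^iH'=W_i\,e^{O(\epsilon+y^2+\epsilon^2i)},\qquad W_i=u_i+2h\varsigma^i\tilde u_i.\tag{22}$$

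Next we compare one-time averages, by the telescoping argument familiar from weak approximation [14]. Let $\psi$ be smooth, with $|\psi^{(q)}|\le CR^{2-q}/\rho$ on $\mathbb R$ for $1\le q\le4$. We apply Eq.(16) to $\rho\psi'$ and use Eq.(19). This shows that $\psi_t=T_t^0\psi$ has size $e^{-Et}R^2/\rho$. By Eqs.(21) and (9), for every $j$,

$$\langle\psi_t(y_{j+2})\rangle-\langle\psi_{t+2}(y_j)\rangle=O(\epsilon^2e^{-Et}).$$

Summed over $t=0,2,\dots$ with $j=k-t-2$, these errors total $O(\epsilon)$, since $E\ge c\epsilon$. If $k$ is odd, one period remains. In that case $\langle\psi_{k-1}(y_1)\rangle$ and $\psi_k(0)$ both equal $\psi_{k-1}(0)+O(\epsilon)$, by Taylor's formula and Eq.(20). So for all $k$,

$$\langle\psi(y_k)\rangle=\langle\psi(Z_k)\rangle+O(\epsilon).\tag{23}$$

We now decompose $\xi_k$ and $\xi_{k+\ell}$ into martingale increments, one for each period. Let $Y,\tilde Y$ be conditionally independent copies of $y_{j+1}$ given $y_j$, and put $i=k-1-j$. Orthogonality of the increments and Eq.(10) give the exact formula

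$$B\,\mathcal C(k,\ell)=\varsigma^\ell\sum_{j=0}^{k-1}J_j,\qquad J_j=\frac12\Big\langle\int_{\tilde Y}^YP_1^iH'\int_{\tilde Y}^YP_1^{i+\ell}H'\Big\rangle.\tag{24}$$

The two integrals have the same sign, so nothing cancels. Put $a_i=u_i(0)u_{i+\ell}(0)\asymp e^{-E(2i+\ell)}$. Since $\langle(Y-\tilde Y)^2(\epsilon+Y^2+\tilde Y^2)\rangle=O(\epsilon^3)$, Eq.(22) gives

$$J_j=e^{O(\epsilon^2(i+\ell))}\Big[\frac12\Big\langle\int_{\tilde Y}^YW_i\int_{\tilde Y}^YW_{i+\ell}\Big\rangle+O(\epsilon^3a_i)\Big].\tag{25}$$

Fix $y_j=y$, and write $Y=y^*+X$, $\tilde Y=y^*+\tilde X$ with $y^*=G(y,0)$. By Eq.(16),

$$\int_{\tilde Y}^YW_i=(X-\tilde X)\Big[W_i(y^*)+\tfrac12(X+\tilde X)W_i'(y^*)+O\big(N^2u_i(0)/\epsilon\big)\Big].$$

Expanding the moments in $y$ gives constants $e_1=O(\epsilon^2)$ and $e_2=O(\epsilon^3)$ such that

$$\tfrac12\langle(X-\tilde X)^2\rangle=\epsilon^2+e_1y+O(\epsilon^3+\epsilon^2y^2),$$

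$$\tfrac14\langle(X-\tilde X)^2(X+\tilde X)\rangle=e_2+O(\epsilon^3|y|).$$

These moments multiply $W_iW_{i+\ell}$ and its derivative, respectively. Write

$$W_iW_{i+\ell}=\Pi+\tilde\Pi+4h^2\varsigma^\ell\tilde u_i\tilde u_{i+\ell},$$

where $\Pi=u_iu_{i+\ell}$ is even and $\tilde\Pi$ is odd. By Eq.(16), $|\Pi^{(q)}|\le Ca_iR^{-q}$ and $|\tilde\Pi^{(q)}|\le Ca_iR^{1-q}$ for $q\le5$. On $I$, the last term is $O((\epsilon+y^2)a_i)$ by Eq.(15), and its derivative is $O(a_i)$.

Since $y^*=My+O(y^3)$, the conditional value of the first term in the bracket of Eq.(25) is

$$\epsilon^2\Pi(My)+\Big\{\epsilon^2\tilde\Pi(My)+e_1y\,\Pi(My)+e_2\Pi'(My)\Big\}+O\big(\epsilon^2(\epsilon+y^2)a_i\big).$$

After division by $\epsilon^2a_i$, the explicit terms are admissible in Eq.(23). The term in braces is odd and $Z_j$ is symmetric, so

$$J_j=\epsilon^2\big[\langle\Pi(MZ_j)\rangle+O(\epsilon a_i)\big]e^{O(\epsilon^2(i+\ell))}.\tag{26}$$

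By Eqs.(15), (19) and Jensen's inequality, $\langle\Pi(MZ_j)\rangle\asymp a_i$.

For the diffusion, Itô's formula gives the counterpart of Eq.(24):

$$\langle Z_kZ_{k+\ell}\rangle=s^2\int_0^k\mathcal J(t)\,dt,\qquad\mathcal J(t)=\langle u_{k-t}(Z_t)\,u_{k+\ell-t}(Z_t)\rangle.$$

For $j\le t\le j+1$,

$$\mathcal J'=\big\langle-2v'u_{k-t}u_{k+\ell-t}+s^2u_{k-t}'u_{k+\ell-t}'\big\rangle=2\gamma\mathcal J+O(\epsilon a_i).$$

We also have $u_{i+1}(y)=|M|u_i(My)+O(\epsilon+y^2)u_i(0)$. This follows from Eq.(20) for $|y|\le1$ and is trivial otherwise. Thus $\mathcal J(j)=M^2\langle\Pi(MZ_j)\rangle+O(\epsilon a_i)$. As $s^2M^2\int_0^1e^{2\gamma t}dt=\epsilon^2$, it follows that

$$J_j^*\equiv s^2\int_j^{j+1}\mathcal J\,dt=\epsilon^2\big[\langle\Pi(MZ_j)\rangle+O(\epsilon a_i)\big]\asymp\epsilon^2e^{-E(2i+\ell)}.\tag{27}$$

Hence $J_j=J_j^*\,e^{O(\epsilon+\epsilon^2\ell+\epsilon^2i)}$. The factors $e^{O(\epsilon^2i)}$ change the sum over $j$ by a relative amount at most

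$$C\,\frac{\sum_{i<k}\epsilon^2i\,e^{(C\epsilon^2-2E)i}}{\sum_{i<k}e^{-2Ei}}\le\frac{C\epsilon^2}E\,\frac{\sum_{i<k}e^{-Ei}}{\sum_{i<k}e^{-2Ei}}\le C\epsilon .$$

Rescaling $Z$ to $\zeta$, we arrive at the main result.

**Theorem.** *For each $K$ there are $\delta,\epsilon_0,C>0$, independent of $f$, $p$ and the law of the noise, with the following property. Suppose that $B>0$, (A1)-(A3) hold and $\epsilon\le\epsilon_0$, with the noise conditioned as in section 2. Then for all $k\ge1$ and $\ell\ge0$, the correlation function has sign $({\rm sgn}\,M)^\ell$, and*

$$\left|\,\ln\frac{|\mathcal C(k,\ell)|}{\sqrt{VD/B}\;\Phi_\theta(\epsilon k/\chi,\epsilon\ell/\chi)}\right|\le C(\epsilon+\epsilon^2\ell).\tag{28}$$

The correlation time is at most $C/\epsilon$ periods. The relative error is therefore $O(\epsilon)$ over a correlation time, and it stays small far into the exponential tail.

By Eqs.(27) and (28), every limit point of $-\ell^{-1}\ln|\mathcal C(k,\ell)|$ as $\ell\to\infty$ equals

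$$\frac1{\tau_c}=\frac\epsilon\chi\,\mathcal E(\theta)+O(\epsilon^2).\tag{29}$$

Let $\langle\cdot\rangle_\theta$ denote the average with density proportional to $e^{-\theta\zeta^2-\zeta^4/2}$. For all sufficiently large $k$,

$$\mathcal C(k,0)=\sqrt{VD/B}\;\langle\zeta^2\rangle_\theta\,\big(1+O(\epsilon)\big).\tag{30}$$

For $|M|<1$, the ratio of Eq.(30) to the stationary value of Eq.(1) is $2\theta\langle\zeta^2\rangle_\theta=1-2\langle\zeta^4\rangle_\theta$, up to a factor $1+O(\epsilon)$. Thus, under our assumptions, *the linear stationary variance is asymptotically correct if and only if $(1-M^2)/\sqrt{BVD}\to\infty$.*

## 5. Logistic map and Ikeda map

The logistic map $rx(1-x)$ and the Ikeda map $1-r(1-\cos\frac\pi2x)$ have Schwarzian derivatives $-6/(1-2x)^2$ and $-\frac{\pi^2}4(1+\frac32\cot^2\frac\pi2x)$. Both are negative, so $B>0$. For fixed $p$, (A2) holds on every compact branch of orbits with $M\ne0$. The theorem therefore covers every period doubling of both maps.

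For example, the logistic map at $r=3$ has $V=1$, $B=9$, $\epsilon=3\sqrt D$ and $\theta=0$. The stationary value of Eq.(1) is infinite, whereas Eqs.(29) and (30) give

$$\mathcal C(k,0)=\frac{\sqrt2\,\Gamma(3/4)}{3\,\Gamma(1/4)}\sqrt D+O(D),\qquad\tau_c=\frac1{3\,\mathcal E(0)\sqrt D}+O(1).\tag{31}$$

We now show that along the logistic cascade, with $M<0$ as in (A3), the constant in (A2) does not depend on $p=2^n$. A similar sum is bounded for infinitely renormalizable maps in [15].

After an affine change of variable, $f(x)=1-ax^2$. Then $n_j(z)=b_jz^2$ with $b_j=L\Lambda_j/(2\bar x_j)$, and Eq.(4) gives $\sum b_j^2=1$. We must bound $\sum|b_j|$. Changing the reference element multiplies all the $b_j$ by a common factor, and some of them also by $M$. It therefore suffices to treat one element.

For these parameters $f$ is $n$ times renormalizable. The maps

$$f_0=f,\qquad f_{i+1}(x)=-\lambda_i^{-1}f_i(f_i(\lambda_ix)),\qquad\lambda_i=-f_i(1),$$

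are even unimodal self-maps of $[-1,1]$ with $f_i(0)=1$, and $0<\lambda_i<f_i(\lambda_i)$ for $i<n$. Put $d_i=\lambda_0\cdots\lambda_{i-1}$ and take $\bar x_0=\pm d_nx_*$, where $x_*\in(0,1)$ is the fixed point of $f_n$. Define $\omega_i$ on $(0,1]$ by

$$\sum_{j=0}^{2^i-1}\frac{d_i\,|(f^j)'(d_ix)|}{|f^j(d_ix)|}=\frac1x+x\,\omega_i(x).$$

Then $\sum|b_j|=|b_0|(1+x_*^2\omega_n(x_*))\le1+\sup\omega_n$. Splitting the sum into two halves gives, with $\hat x=f_i(\lambda_ix)$,

$$x\,\omega_{i+1}(x)=\lambda_i^2x\,\omega_i(\lambda_ix)+\lambda_i|f_i'(\lambda_ix)|\Big[\frac1{\hat x}+\hat x\,\omega_i(\hat x)\Big].\tag{32}$$

We use the a priori bounds of Levin and van Strien ([16], Theorem A and the remark following it). If a real quadratic polynomial is renormalizable with period $q$, and $f^{2q}$ has no attracting or neutral fixed point, then the renormalization has a quadratic-like extension with modulus bounded below by an absolute constant. By Koebe's distortion theorem, every $f^j$ with $j<q$ then has bounded distortion on the $f$-image of the renormalization interval.

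This applies with $q=2^i$ for $i\le n-3$. Since $2a|f^j(x)|=|(f^j)'/(f^{j-1})'|(f(x))$, each term of $\omega_i$ varies by a bounded factor. So does $|f_i'(x)|/x$, while $\int_0^1|f_i'|=1+\lambda_i$. Hence

$$\sup\omega_i\le C\inf\omega_i,\qquad|f_i'(x)|\asymp x\qquad(i\le n-3).\tag{33}$$

It follows that $\lambda_i<f_i(\lambda_i)\le1-c\lambda_i^2$, so $\lambda_i\le1-c$. For $i\le n-4$, the identity $f_i(f_i(\lambda_i))=\lambda_i\lambda_{i+1}$ gives

$$c\lambda_i\le\lambda_i(1-\lambda_{i+1})\le f_i(\lambda_i)-f_i(f_i(\lambda_i))\le C\,[f_i(\lambda_i)-\lambda_i].$$

Also $f_i(\lambda_i)-\lambda_i\ge1-C\lambda_i^2-\lambda_i$. Thus the gap $(\lambda_i,f_i(\lambda_i))$ has length at least $c$. Integrating Eq.(32) and using Eq.(33), we find

$$\int_0^1x\,\omega_{i+1}=\Big(\int_0^{\lambda_i}+\int_{f_i(\lambda_i)}^1\Big)x\,\omega_i-\ln f_i(\lambda_i)\le(1-c)\int_0^1x\,\omega_i+C.$$

As $\omega_0=0$, we conclude that $\sup\omega_i\le C$ for $i\le n-3$.

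At most three levels remain. On these, the chain rule gives $|f_i'(x)|\le Cx$, so $f_i(\lambda_i)\ge\max(\lambda_i,1-C\lambda_i^2)\ge c$. Eq.(32) then gives $\sup\omega_{i+1}\le C(1+\sup\omega_i)$. This proves (A2) uniformly in $n$.

Consequently, *for the logistic cascade with $-1-K\epsilon\le M\le-1/K$, Eq.(28) holds with the same $\delta$, $\epsilon_0$ and $C$ for every period $2^n$ and every element of the orbit.*

## 6. Concluding remarks

Neither error term in Eq.(28) can be reduced in order by any formula that involves only $M,B,V,D$. To see this, take $p=1$ and $f(x)=Mx+ax^2+a_3x^3$ with fixed $0<|M|<1$, and adjust $a_3$ to keep $B$ fixed. Let the noise be $\sqrt D$ times a bounded variable. Then

$$\mathcal C(1,1)=MD+a\langle\eta^3\rangle+O(D^2),$$

which for skewed noise depends on $a$ at relative order $\epsilon$.

For the second term we use a smooth conjugation, as in [4]. Let $\Theta\circ f=M\Theta$ with $\Theta'(0)=1$. The trajectory stays in an invariant interval of length $O(\sqrt D)$. There, in the original coordinate,

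$$P_1\Theta'=|M|\,\Theta'\big[1+\tfrac12D\,\Theta'''(0)+O(D^{3/2})\big].$$

Positivity of $P_1$ and Eq.(24) give

$$\frac1{\tau_c}=\gamma+\frac{3BD}{1-M^2}-\frac{3a^2D}{(M-M^2)^2}+O(D^{3/2}),$$

which depends on $a$ at order $\epsilon^2$.

It was suggested in [3] that the linear theory may fail near period doubling because noise shifts the bifurcation point. Eq.(28) holds with the noise-free multiplier. No separate shift of order $\epsilon$ is needed, since the cubic term accounts for the failure. Eq.(23) also supplies an error bound for the quartic distribution of [6], tested against smooth functions, and extends it to transients and non-Gaussian noise.

Some parameter ranges are not covered. Assumption (A3) excludes neighborhoods of the supercycles and of $M=+1$, and it extends beyond the doubling point only by a fixed but arbitrary multiple of $\epsilon$. Farther on, the decay of correlations is governed by rare jumps between the two phases of the doubled orbit, which require large-deviation methods.
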